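\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[left=20mm,right=20mm,top=25mm,bottom=30mm]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{topsep=0em,itemsep=0em,parsep=0em,label=$(\alph*)$}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fG}{\mathfrak{G}}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\EKP}{EKP}
\DeclareMathOperator{\IJT}{IJT}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{Theorem}[proposition]{Theorem}
\newtheorem{Lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
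\newtheorem*{TheoremN}{Theorem}
\newtheorem*{corollaryN}{Corollary}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\newtheorem*{Remark}{Remark}

\begin{document}

\title[Jordan types of Loewy length $2$]{A short proof of the classification of indecomposable Jordan types of Loewy length $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G20, 20C20}

\begin{abstract}
Let $E_r$ be an elementary abelian $p$-group of rank $r\geq 2$ and $k$ an algebraically closed field of characteristic $p$. Bissinger proved that the constant Jordan types $[1]^c[2]^d$ of indecomposable $kE_r$-modules of Loewy length $2$ are those with $d\geq 1$, $c\geq r-1$ and $d^2+(d+c)^2-rd(d+c)\leq 1$. We give a short, self-contained proof. From the representation theory of the Kronecker quiver it needs only heredity and the Euler form.
\end{abstract}

\maketitle

\section*{Introduction}

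Fix an algebraically closed field $k$ of characteristic $p>0$ and an elementary abelian $p$-group $E_r$ of rank $r\geq 2$. The $kE_r$-modules of constant Jordan type, introduced in \cite{CFP}, are in general too numerous to be classified, but one can ask which Jordan types they have. For indecomposable modules of Loewy length $2$ this was answered by Bissinger. Put $q(x,y):=x^2+y^2-rxy$, $\NN:=\{1,2,\ldots\}$ and
\[ \IJT:=\{(c,d)\in\NN^2 \mid q(d,d+c)\leq 1,\ c\geq r-1\}.\]

\begin{TheoremN}[{\cite[4.3]{Bi19}}]
A pair $(c,d)\in\NN_0^2$ lies in $\IJT$ if and only if $[1]^c[2]^d$ is the constant Jordan type of an indecomposable $kE_r$-module of Loewy length $2$. In that case there is such a module with the equal images property, and also one with the equal kernels property.
\end{TheoremN}

\begin{corollaryN}[{\cite[4.4]{Bi19}}]
For $p>2$ and $d\geq 1$, the condition on the Loewy length can be omitted.
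\end{corollaryN}

The problem translates into one about the Kronecker quiver $\Gamma_r$ with $r$ arrows. In \cite{Bi19}, the inequality $q(d,d+c)\leq 1$ is reduced to elementary representations. These are treated by bounding their dimension vectors, analysing their restrictions to $\Gamma_{r-1}$, and induction on $r$. We know of no other proof of this inequality. The inequality $c\geq r-1$ is Westwick's bound for spaces of matrices of constant rank \cite{We}, and is quoted from \cite[10.1.4]{Be}. Existence is proved separately for three ranges of dimension vectors, using Chen's bricks \cite{Ch}, covering theory, Kac's Theorem and the Auslander--Reiten translation. A shorter route to existence is provided by the later papers \cite{BF} and \cite[\S2]{Bi24}: bricks and representations with the equal kernels property form two non-empty open subsets of an irreducible variety. This still depends on the existence of bricks, which is taken from Kac or Chen (see \cite[1.2.2]{BF}).

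Our proof uses none of these results, and it treats all $r\geq2$ and all dimension vectors at once. It has three parts.
\begin{enumerate}
\item \emph{The inequality $q(d,d+c)\leq 1$.} Suppose that a general linear combination of the arrows of a regular representation has a non-zero kernel and a non-zero cokernel. A vector in the kernel and a linear form on the cokernel determine two nested subrepresentations, and between them lies a regular subrepresentation with regular quotient. Induction thus leaves only the case of full rank, where the inequality is immediate. This is the main new point (Proposition \ref{P:rank}).
\item \emph{The inequality $c\geq r-1$.} We exhibit a subset of $\PP^{r-1}$ that is locally given by $c$ equations and has an isolated point.
\item \emph{Existence.} Multiplication of polynomials gives a representation with the equal kernels property and the required dimension vector. Among all such representations, one with an endomorphism algebra of least dimension is indecomposable.
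\end{enumerate}

Several ingredients are borrowed, although we prove them here. The passage to $\Gamma_r$ is that of \cite{Wo} and \cite{Bi19}. The plan of estimating the generic rank along a filtration with regular factors, and with it Lemma \ref{L:rank}$(b)$, comes from \cite[\S2]{Bi19}. Lemma \ref{L:rank}$(a)$ goes back to Flanders \cite{Fl}. The passage to an intermediate subrepresentation is a variant of Ringel's criterion for elementary modules \cite[3.1, Appendix 1]{Ri16}. Lemma \ref{L:preproj} restates known properties of preprojective representations (cf.\ \cite{Wo}), which we derive by a slope argument of Harder--Narasimhan type. Minimizing the endomorphism algebra is a classical device, see \cite[2.3]{Ri84}.

\section{Preliminaries}

From now on $k$ is algebraically closed, and its characteristic is arbitrary unless $kE_r$ is mentioned. Modules and representations are finite-dimensional, and $r\geq 2$.

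\subsection{The Kronecker quiver}

A representation $M\in\rep(\Gamma_r)$ consists of vector spaces $M_1,M_2$ and linear maps $M(\gamma_1),\ldots,M(\gamma_r)\colon M_1\to M_2$. Dimensions are denoted by the corresponding lower case letters, so that $M$ has dimension vector $(m_1,m_2)$, $X$ has dimension vector $(x_1,x_2)$, and so on. For $\alpha\in k^r$ we put $M^\alpha:=\sum_i\alpha_iM(\gamma_i)$. The dual representation $DM$ has $(DM)_1=M_2^*$, $(DM)_2=M_1^*$ and the transposed maps.

\begin{Definition}
A representation $M$ has \textsf{constant rank} $d$ if $\rk M^\alpha=d$ for all $\alpha\neq0$. We write $M\in\EKP$ if $M^\alpha$ is injective for all $\alpha\neq 0$.
\end{Definition}

The class $\EKP$ is closed under subrepresentations and extensions.

\subsection{The Euler form}

We use two textbook facts, see \cite[\S\S1--2]{CB}. First, $\rep(\Gamma_r)$ is hereditary, so that $\Ext^1(X,-)$ preserves epimorphisms. Second,
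\begin{equation}\label{E:euler}
\langle X,Y\rangle:=\dim\Hom(X,Y)-\dim\Ext^1(X,Y)=x_1y_1+x_2y_2-rx_1y_2 .
\end{equation}
In particular $\langle X,X\rangle=q(x_1,x_2)$. For $y\neq 0$ we have
\[ q(x,y)=y^2f(x/y),\qquad\text{where } f(t):=t^2-rt+1 .\]
On $[0,1]$ the function $f$ decreases strictly from $1$ to $2-r\leq0$. Let $\rho\in(0,1]$ be its zero in this interval. Then
\begin{equation}\label{E:rho}
f>0 \text{ on } [0,\rho),\qquad f\leq 0\text{ on }[\rho,1],\qquad (r-1)\rho=1-\rho(1-\rho)\leq 1 .
\end{equation}

\subsection{Modules of Loewy length $2$}

Let $\Char(k)=p>0$. Given generators $g_1,\ldots,g_r$ of $E_r$, the elements $z_i:=g_i-1$ generate the radical $J$ of $kE_r=k[z_1,\ldots,z_r]/(z_1^p,\ldots,z_r^p)$. Put $z_\alpha:=\sum_i\alpha_iz_i$. A module $L$ has \textsf{constant Jordan type} $[1]^c[2]^d$ if every $z_\alpha$ with $\alpha\neq0$ acts on $L$ with $c$ Jordan blocks of size $1$, $d$ blocks of size $2$ and no others. It has the \textsf{equal images} (\textsf{equal kernels}) \textsf{property} if these operators all have the same image (kernel). It has \textsf{Loewy length} $2$ if $JL\neq0=J^2L$.

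For $M\in\rep(\Gamma_r)$, let $\fF(M)$ be the $kE_r$-module $M_1\oplus M_2$ on which $z_i$ acts by $M(\gamma_i)$ on $M_1$ and by zero on $M_2$.

\begin{Lemma}\label{L:transfer}
Let $\Char(k)=p>0$.
\begin{enumerate}
\item Every indecomposable $kE_r$-module $L$ with $J^2L=0$ is isomorphic to $\fF(M)$ for some indecomposable $M$.
\item If $M$ is indecomposable and $M_1\neq0$, then $\fF(M)$ is indecomposable.
\item $\fF(M)$ has constant Jordan type $[1]^c[2]^d$ if and only if $M$ has constant rank $d$ and dimension $c+2d$. In this case $\fF(M)$ has Loewy length $2$ if and only if $d\geq1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $J^2L=0$, the $z_i$ induce maps $L/JL\to JL$, which form a representation $\fG(L)$. Both $\fF$ and $\fG$ preserve dimensions and direct sums. The choice of a vector space complement to $JL$ gives $\fF(\fG(L))\cong L$, and $(a)$ follows. In $(b)$ we have $M_2=\sum_i\im M(\gamma_i)$, since a complement to this sum in $M_2$ is a direct summand of $M$. Hence $\fG(\fF(M))\cong M$, and $(b)$ follows. Part $(c)$ holds because $z_\alpha$ acts on $\fF(M)$ with square zero and with rank $\rk M^\alpha$.
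\end{proof}

\section{Restrictions on Jordan types}

\subsection{The generic rank}

The \textsf{generic rank} of $M\in\rep(\Gamma_r)$ is $d_M:=\max_{\alpha\in k^r}\rk M^\alpha$. It is attained on a non-empty Zariski open subset of $k^r$. We put $c_M:=\dim M-2d_M\geq0$. Both numbers are unchanged when $M$ is replaced by $DM$.

\begin{Lemma}\label{L:rank}
Let $M\in\rep(\Gamma_r)$.
\begin{enumerate}
\item If $\rk M^\alpha=d_M$, then $M^\beta(\ker M^\alpha)\subseteq\im M^\alpha$ for all $\beta\in k^r$.
\item Every subrepresentation $U\subseteq M$ satisfies $d_M\geq d_U+d_{M/U}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
$(a)$ Let $d=d_M$, and let $M^\alpha e_1,\ldots,M^\alpha e_d$ be a basis of $\im M^\alpha$. Suppose that $M^\alpha v=0$ and $M^\beta v\notin\im M^\alpha$. The vectors $M^{\alpha+t\beta}e_1,\ldots,M^{\alpha+t\beta}e_d,M^\beta v$ are linearly independent for $t=0$, hence also for some $t\neq0$. As $tM^\beta v=M^{\alpha+t\beta}v$, this gives $\rk M^{\alpha+t\beta}>d$, a contradiction.

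$(b)$ Choose $\alpha$ at which both $U$ and $M/U$ attain their generic rank. The map $M^\alpha$ is block triangular with diagonal blocks $U^\alpha$ and $(M/U)^\alpha$.
\end{proof}

\subsection{Two classes of representations}

\begin{Definition}
Let $\cT$ be the class of representations all of whose quotients $X$ satisfy $x_1\geq\rho x_2$. Let $\cF$ be the class of representations all of whose subrepresentations $X$ satisfy $x_2\geq\rho x_1$.
\end{Definition}

The duality $D$ interchanges $\cT$ and $\cF$. The class $\cT$ is closed under quotients. It is also closed under extensions, because a quotient of an extension of $X$ by $Y$ is an extension of a quotient of $X$ by a quotient of $Y$. Dually, $\cF$ is closed under subrepresentations and extensions.

\begin{Lemma}\label{L:cyclic}
If $\alpha\neq0$ and $0\neq v\in\ker M^\alpha$, then the subrepresentation generated by $v$ lies in $\cT$.
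\end{Lemma}

\begin{proof}
The $r$ vectors $M(\gamma_i)v$ are linearly dependent. So each non-zero quotient of this subrepresentation has dimension vector $(1,\ell)$ with $\ell\leq r-1$, and $1\geq\rho\ell$ by \eqref{E:rho}.
\end{proof}

\begin{Lemma}\label{L:preproj}
If $M$ is indecomposable and $M\notin\cT$, then $M\in\EKP$ and $q(m_1,m_2)=1$.
\end{Lemma}

\begin{proof}
Let $s$ be the minimum of $x_1/x_2$ over all quotients $X$ of $M$ with $x_2\neq0$, and let $\pi\colon M\to Y$ be a quotient of least dimension that attains it. By assumption $s<\rho$, so $f(s)>0$. We prove the assertions for $Y$ and then show that $M\cong Y$.

Every quotient $X$ of $M$ satisfies $x_1\geq sx_2$, with equality for $X=Y$. Applying this to $X=Y/U$ gives
\[ u_1\leq su_2<\rho u_2\qquad\text{for every subrepresentation } 0\neq U\subseteq Y.\]
No such $U$ lies in $\cT$, so $Y\in\EKP$ by Lemma \ref{L:cyclic}. The image of a non-zero endomorphism of $Y$ is such a $U$ and also a quotient of $M$, so it equals $Y$ by the choice of $Y$. Thus $\End(Y)$ is a division algebra, that is, $\End(Y)=k$. Now
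\[ 1-\dim\Ext^1(Y,Y)=q(y_1,y_2)=y_2^2f(s)>0 \]
shows that $\Ext^1(Y,Y)=0$ and $q(y_1,y_2)=1$.

Let $S\subseteq M$ be the sum of the images of all morphisms $Y\to M$, and put $N:=M/S$. Since $S$ is a quotient of a finite direct sum of copies of $Y$, we have $\Ext^1(Y,S)=0$. So every morphism $Y\to N$ lifts to $M$, and is therefore zero. With \eqref{E:euler} and $n_1\geq sn_2$ we obtain
\[ 0\geq\langle Y,N\rangle=y_2(sn_1+n_2-rsn_2)\geq y_2n_2f(s).\]
Hence $n_2=0$, so $S_2=M_2$ and $\pi(S)\neq0$. Thus $\pi\circ g\neq0$ for some $g\colon Y\to M$. As $\End(Y)=k$, the epimorphism $\pi$ splits, and $M\cong Y$.
\end{proof}

\subsection{The quadratic inequality}

\begin{proposition}\label{P:rank}
Every $M\in\cT\cap\cF$ satisfies $(1+\rho)\,d_M\geq\rho\dim M$.
\end{proposition}

\begin{proof}
We use induction on $\dim M$. If $d_M=m_1$ or $d_M=m_2$, the claim reads $m_1\geq\rho m_2$ or $m_2\geq\rho m_1$, respectively, and holds because $M\in\cT\cap\cF$.

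Otherwise, fix $\alpha\neq0$ with $\rk M^\alpha=d_M$. There are $0\neq v\in M_1$ with $M^\alpha v=0$ and $0\neq\psi\in M_2^*$ with $\psi\circ M^\alpha=0$. Let $V\subseteq M$ be the subrepresentation generated by $v$, and define a proper subrepresentation $W\subset M$ by
\[ W_1:=\bigcap_{i=1}^r\ker(\psi\circ M(\gamma_i)),\qquad W_2:=\ker\psi .\]
Then $D(M/W)$ is the subrepresentation of $DM$ generated by $\psi$. Lemma \ref{L:cyclic}, applied to $M$ and to $DM$, gives $V\in\cT$ and $M/W\in\cF$. By Lemma \ref{L:rank}$(a)$ we have $\psi(M(\gamma_i)v)=0$ for all $i$, which means that $V\subseteq W$.

Choose a subrepresentation $U$ with $V\subseteq U\subseteq W$ for which $u_1-u_2$ is maximal. By maximality, every quotient $X$ of $U/V$ has $x_1\geq x_2$, and every subrepresentation $X$ of $W/U$ has $x_2\geq x_1$. Since $\rho\leq1$, we get $U/V\in\cT$ and $W/U\in\cF$. Closure under extensions yields $U\in\cT$ and $M/U\in\cF$. Moreover $U\in\cF$ and $M/U\in\cT$, because $M$ lies in both classes.

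So $U$ and $M/U$ belong to $\cT\cap\cF$, and both are smaller than $M$, as $0\neq V\subseteq U\subseteq W\neq M$. By Lemma \ref{L:rank}$(b)$ and induction,
\[ (1+\rho)\,d_M\geq(1+\rho)(d_U+d_{M/U})\geq\rho\dim U+\rho\dim M/U=\rho\dim M. \qedhere\]
\end{proof}

\begin{Theorem}\label{T:quadratic}
Every indecomposable $M\in\rep(\Gamma_r)$ satisfies $q(d_M,d_M+c_M)\leq1$.
\end{Theorem}

\begin{proof}
If $M\notin\cT$, then Lemma \ref{L:preproj} gives $(d_M,d_M+c_M)=(m_1,m_2)$ and $q(m_1,m_2)=1$. If $M\notin\cF$, the same argument applies to $DM$. If $M\in\cT\cap\cF$, then Proposition \ref{P:rank} says that $d_M\geq\rho(d_M+c_M)$. So $d_M/(d_M+c_M)\in[\rho,1]$, and $q(d_M,d_M+c_M)\leq0$ by \eqref{E:rho}.
\end{proof}

\begin{Remark}
The following interpretation is not needed for the proof. An indecomposable $M$ is regular exactly when $q(m_1,m_2)\leq0$, see \cite[\S2]{Ch}. By Lemma \ref{L:preproj} and its dual, $\cT\cap\cF$ is therefore the class of regular representations. A non-zero regular representation is \textsf{elementary} if it is not an extension of two non-zero regular ones. The proof of Proposition \ref{P:rank} shows that every elementary $M$ has $d_M=\min\{m_1,m_2\}$.
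\end{Remark}

\subsection{The linear inequality}

The next result is Westwick's bound (\cite{We}, \cite[10.1.4]{Be}). We give a direct proof, valid in every characteristic, from two basic facts of algebraic geometry \cite[Chapter I]{Ha}. If a closed subset of $\PP^n$ is locally the zero set of $c$ regular functions, then each of its irreducible components has dimension at least $n-c$. Every regular function on an irreducible projective variety is constant.

\begin{proposition}\label{P:linear}
If $M\in\rep(\Gamma_r)$ has constant rank $d\geq1$, then $c_M\geq r-1$.
\end{proposition}

\begin{proof}
Choose $\beta\in k^r$ and $v\in M_1$ with $w:=M^\beta v\neq0$, and choose $\varphi\in M_1^*$ with $\varphi(\ker M^\beta)=0$ and $\varphi(v)=1$. The set
\[ Z:=\{[\alpha]\in\PP^{r-1}\mid w\in\im M^\alpha,\ \varphi(\ker M^\alpha)=0\}\]
contains $[\beta]$. Define
\[ h\colon Z\to k^r,\qquad h([\alpha]):=\varphi(u)\,\alpha,\quad\text{where } M^\alpha u=w .\]
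This depends neither on the choice of $u$ nor on the scaling of $\alpha$, and $h([\beta])=\beta$.

Fix bases of $M_1$ and $M_2$. The open sets on which a given $d\times d$ minor of $M^\alpha$ is non-zero cover $\PP^{r-1}$. On such a set we reorder the bases and write
\[ M^\alpha=\begin{pmatrix}A&B\\ C&*\end{pmatrix},\qquad w=\begin{pmatrix}w'\\ w''\end{pmatrix},\qquad\varphi=(\varphi',\varphi''),\]
with $A$ invertible of size $d$. As $\rk M^\alpha=d$, the image of $M^\alpha$ is spanned by the first $d$ columns and its kernel is that of the first $d$ rows. So on this open set $Z$ is given by
\[ w''=CA^{-1}w',\qquad\varphi''=\varphi'A^{-1}B,\]
and $h([\alpha])=(\varphi'A^{-1}w')\,\alpha$. All these expressions are homogeneous of degree $0$ in $\alpha$. Hence $Z$ is closed and locally defined by $(m_2-d)+(m_1-d)=c_M$ equations, and $h$ is a morphism.

Let $Z_0$ be an irreducible component of $Z$ through $[\beta]$. Then $h$ is constant on $Z_0$, with value $\beta\neq0$. Since $h([\alpha])\in k\alpha$, this forces $Z_0=\{[\beta]\}$. Therefore $0=\dim Z_0\geq r-1-c_M$.
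\end{proof}

\section{Existence of constant Jordan types}

\begin{Theorem}\label{T:existence}
Let $a,b\in\NN$ satisfy $b-a\geq r-1$ and $q(a,b)\leq1$. Then $\EKP$ contains an indecomposable representation with dimension vector $(a,b)$.
\end{Theorem}

\begin{proof}
Take the spaces of polynomials in $k[T]$ of degree $<a$ and of degree $<b$, and let $\gamma_i$ act as multiplication by $T^{i-1}$ (cf.\ \cite[3.4]{Bi19}). This is possible because $b\geq a+r-1$, and the representation lies in $\EKP$ because $k[T]$ is a domain. We may therefore choose $M\in\EKP$ with dimension vector $(a,b)$ such that $\dim\End(M)$ is minimal. Suppose that $M=X\oplus Y$ with $X,Y\neq0$. Then $X,Y\in\EKP$.

If $0\to Y\to N\to X\to0$ were a non-split exact sequence, then $N$ would lie in $\EKP$ and have dimension vector $(a,b)$. Left exactness of $\Hom$ would give
\begin{align*}
\dim\End(N)&\leq\dim\Hom(X,N)+\dim\Hom(Y,N)\\
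&<\dim\Hom(X,X\oplus Y)+\dim\Hom(Y,X\oplus Y)=\dim\End(M),
\end{align*}
where the second inequality is strict because $\id_X$ does not lift to $N$. This contradicts the choice of $M$. So $\Ext^1(X,Y)=0$ and $\langle X,Y\rangle\geq0$. By symmetry, $\langle Y,X\rangle\geq0$.

We have $x_1<x_2$: this is clear if $x_1=0$, and follows from Proposition \ref{P:linear} otherwise. Likewise $y_1<y_2$. Put $s:=x_1/x_2$ and $t:=y_1/y_2$, where we may assume that $0\leq t\leq s<1$. By \eqref{E:euler},
\[ 0\leq\frac{\langle X,Y\rangle}{x_2y_2}=st+1-rs\leq f(s).\]
A rational root of $f$ can only be $\pm1$, so $f(s)>0$. Since $f$ decreases on $[0,1]$, also $f(t)>0$. Thus $\langle X,X\rangle=x_2^2f(s)$ and $\langle Y,Y\rangle=y_2^2f(t)$ are positive integers, and
\[ q(a,b)=\langle X,X\rangle+\langle Y,Y\rangle+\langle X,Y\rangle+\langle Y,X\rangle\geq2 .\]
This contradiction shows that $M$ is indecomposable.
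\end{proof}

\section{The main results}

It remains to return to the group algebra.

\begin{Theorem}\label{T:main}
Suppose that $\Char(k)=p>0$ and $r\geq2$. For $(c,d)\in\NN_0^2$, each of the conditions below implies the other three.
\begin{enumerate}
\item Some indecomposable $kE_r$-module of Loewy length $2$ has constant Jordan type $[1]^c[2]^d$.
\item Some module as in $(a)$ has the equal images property.
\item Some module as in $(a)$ has the equal kernels property.
\item $(c,d)\in\IJT$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Each of $(b)$ and $(c)$ implies $(a)$. Assume $(a)$. By Lemma \ref{L:transfer} the module is isomorphic to $\fF(M)$, where $M$ is indecomposable of constant rank $d\geq1$ and $c_M=c$. Theorem \ref{T:quadratic} gives $q(d,d+c)\leq1$, and Proposition \ref{P:linear} gives $c\geq r-1\geq 1$. This is $(d)$.

Assume $(d)$. Theorem \ref{T:existence} provides an indecomposable $M\in\EKP$ with dimension vector $(d,d+c)$. Both $M$ and $DM$ are indecomposable of constant rank $d\geq1$ and dimension $c+2d$. By Lemma \ref{L:transfer}, the modules $\fF(M)$ and $\fF(DM)$ are as in $(a)$. For every $\alpha\neq0$, the operator $z_\alpha$ has image $(DM)_2$ on $\fF(DM)$ and kernel $M_2$ on $\fF(M)$. This proves $(b)$ and $(c)$.
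\end{proof}

\begin{corollary}
If $p>2$ and $d\geq1$, then Theorem \ref{T:main} remains true when the words ``of Loewy length $2$'' are deleted.
\end{corollary}

\begin{proof}
Let $L$ have constant Jordan type $[1]^c[2]^d$. Then every $z_\alpha^2$ annihilates $L$, and so does $2z_iz_j=(z_i+z_j)^2-z_i^2-z_j^2$. As $p>2$, we get $J^2L=0$. Since $d\geq1$, we have $JL\neq0$.
\end{proof}

\end{document}
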